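\documentclass[a4paper,11pt,english]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\g}{\mathfrak g}

\title{A short proof of Perucca's theorem on the order of a point in the reductions of abelian varieties and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a point of infinite order on the product of an abelian variety and a torus over a number field. Perucca determined the largest integer $n_R$ dividing the order of almost every reduction of $R$, and showed that divisibility by $n_R$ is the only constraint on finitely many valuations of that order. We deduce her theorem directly from the theorems of Faltings, Weil, Mordell--Weil and Chebotarev. We use neither the open image theorem of Kummer theory nor Bogomolov's theorem on homotheties, and we treat all the valuations at once.
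\end{abstract}

\section{Introduction}

Let $K$ be a number field and let $G=A\times T$, where $A$ is an abelian variety and $T$ is a torus over $K$. A point $R\in G(K)$ can be reduced modulo almost all (that is, all but finitely many) primes $\p$ of $K$, and each reduction has a finite order $\ord(R\bmod\p)$. Which powers of given prime numbers can occur in this order?

Write $G_R$ for the smallest algebraic $K$-subgroup of $G$ containing $R$, and $n_R$ for the number of its connected components. The answer was found by Perucca \cite{Perucca}, and our aim is to give a simpler proof of it.

\begin{main}[Perucca]
Suppose that $R\in G(K)$ has infinite order.
\begin{enumerate}
\item[(a)] Among the positive integers that divide $\ord(R\bmod\p)$ for almost all $\p$, the largest is $n_R$.
\item[(b)] For every positive multiple $m$ of $n_R$ and every finite set $S$ of prime numbers, there is a set of primes $\p$ of $K$ of positive Dirichlet density on which
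$$v_\ell\bigl(\ord(R\bmod\p)\bigr)=v_\ell(m)\qquad\text{for all }\ell\in S.$$
\end{enumerate}
\end{main}

The statement does not extend to all semi-abelian varieties: see the examples of Nguyen-Dang \cite{NguyenDang}.

The Galois group acts by affine maps on a space of towers of division points. The theorem comes down to finding a Galois element with a single fixed point, lying in a prescribed open set. Since an approximation is enough, we work with tangent vectors to the Galois image, defined naively as limits of difference quotients. They form a module, so the problem becomes one of linear algebra.

The proof in \cite{Perucca} extends a method of Khare and Prasad \cite[Lemma 5]{KharePrasad}. It uses the theorem of Ribet and Bertrand that the Kummer representation has open image \cite{Ribet,Bertrand}, together with Bogomolov's theorem on homotheties \cite{Bogomolov}. Pink's method for abelian varieties \cite[Theorems 2.8 and 4.1]{Pink} also goes through the open image theorem, as do the later studies of these densities \cite{JonesRouse,Perucca2,LombardoPerucca,BruinPerucca}. That theorem rests in turn on the theorems of Faltings and Mordell--Weil and on a vanishing theorem in Galois cohomology (see \cite[Theorem B]{Nienhaus}).

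The proof below starts from Faltings' theorem itself, and needs no open image theorem, homotheties or cohomology. It also dispenses with the other tools of \cite{Perucca}: the classification of the connected subgroups of $A\times T$, the linear disjointness of division fields, the Weil pairing and the separate case $\ell=2$.

Several ideas are borrowed. The passage from $R$ to $n_RR$ and the translation by a torsion point are from \cite{Perucca}. The affine action on towers and its link with reductions are in \cite{Pink,JonesRouse}, and our use of Chebotarev's theorem follows \cite{KharePrasad,Perucca}. The comparison of Frobenius eigenvalues in Lemma~\ref{split} is the idea behind Serre's vanishing theorem \cite{Serre}, and Lemma~\ref{full} adapts the argument of Bashmakov and Ribet \cite{Bashmakov,Ribet}. Our tangent vectors are an elementary substitute for the Lie algebra of the Galois image, for which see \cite{Jossen}. The simplification consists in arguing with these vectors from start to finish, so that no Galois element with an exactly prescribed action on the towers has to be constructed.

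\section{Preliminaries}\label{preliminaries}

From now on $R$ has infinite order. Let $H$ be the identity component of $G_R$ and put $P=n_RR$. The multiples of $R$ are Zariski dense in $G_R$, so they meet every geometric component. Hence $G_R/H$ is cyclic of order $n_R$, generated by $R$, and $P\in H(K)$. As a non-zero connected subgroup of $G$, the group $H$ is a semi-abelian variety. Thus $H(\bar K)$ is divisible, and there is $b>0$ such that $H[n]\cong(\Z/n\Z)^b$ for all $n\geq1$.

To define reductions, we invert finitely many primes of $K$ and extend $H\subseteq G$ to a closed immersion of semi-abelian schemes. For fixed $n$, the kernel of $[n]$ is finite \'etale away from finitely many primes. So at almost all primes, reduction identifies $H[n]$ with the geometric $n$-torsion of the reduced group.

\begin{lem}\label{order}
For almost all $\p$ we have $\ord(R\bmod\p)=n_R\cdot\ord(P\bmod\p)$.
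\end{lem}

\begin{proof}
The points $iR$ with $0<i<n_R$ lie outside the closed subvariety $H$, and this remains true modulo almost all $\p$. Then $(R\bmod\p)$ has order exactly $n_R$ modulo the reduction of $H$. So $n_R$ divides $\ord(R\bmod\p)$, and the formula follows.
\end{proof}

Write $\Lambda_\ell G$ for the $\ell$-adic Tate module and $V_\ell G=\Lambda_\ell G\otimes\Q$. Recall that $V_\ell T=X_*(T)\otimes V_\ell\mathbb G_m$, where the Galois action on the cocharacter lattice $X_*(T)$ factors through a finite group. Besides Chebotarev's theorem we use three standard facts.

\begin{description}
\item[(W)] \emph{Let $\varphi\in\Gal(\bar K/K)$ be a Frobenius element at a prime of good reduction whose norm $q$ is coprime to $\ell$. The eigenvalues of $\varphi$ are algebraic numbers, whose complex absolute values all equal $\sqrt q$ on $V_\ell A$ and $q$ on $V_\ell T$.}

For $A$ this is Weil's theorem \cite[\S21]{Mumford}. For $T$ the eigenvalues are $q$ times roots of unity.

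\item[(F)] \emph{Every Galois-stable subspace of $V_\ell G$ is the kernel of an element of $\End_KG\otimes\Z_\ell$.}

By Faltings \cite[S\"atze 3 and 4]{Faltings}, the Galois module $V_\ell A$ is semisimple, with endomorphism algebra $\End_KA\otimes\Q_\ell$. The same holds for $T$, by Maschke's theorem and the equality $\End_KT=\End_{\Gal}X_*(T)$. It then holds for $G$, since $V_\ell A$ and $V_\ell T$ have no common constituent by (W). Now take a multiple of a projector.

\item[(MW)] \emph{For $L/K$ finite, $G(L)$ is the direct sum of a finite group and a free abelian group.}

For $A$ this follows from the Mordell--Weil theorem. The multiplicative group of a number field has this form by the unit theorem and the factorization of ideals, and $T(L)$ is a subgroup of a finite product of such groups.
\end{description}

\section{The method of tangent vectors}\label{method}

Fix a square-free integer $N>1$. This section is devoted to the following statement, from which the Main Theorem is deduced in section~\ref{conclusion}.

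\begin{thm}\label{key}
For every $X\in H[N^\infty]$ there is $\sigma\in\Gal(\bar K/K)$ such that:
\begin{enumerate}
\item[(i)] $\sigma$ fixes only finitely many points of $H[N^\infty]$;
\item[(ii)] for every $k\geq0$, $\sigma$ fixes a point $x_k\in H(\bar K)$ with $N^kx_k=P-X$.
\end{enumerate}
\end{thm}

Put $\Z_N=\prod_{\ell\mid N}\Z_\ell$ and $\Q_N=\Z_N[1/N]=\prod_{\ell\mid N}\Q_\ell$. A \emph{tower} is a sequence $x=(x_k)_{k\geq0}$ in $H(\bar K)$ with $Nx_{k+1}=x_k$. Consider the sets of towers
$$\Lambda=\{x: x_0=0\},\qquad V=\{x: x_0\in H[N^\infty]\},\qquad E=\{x: x_0\in P+H[N^\infty]\}.$$
Then $\Lambda\cong\prod_{\ell\mid N}\Lambda_\ell H$ and $V\cong\prod_{\ell\mid N}V_\ell H$. The map $x\mapsto x_0$ identifies $V/\Lambda$ with $H[N^\infty]$, and $N^k\Lambda$ consists of the towers with $x_k=0$. The set $E$ is an affine space over $V$, on which $\Gal(\bar K/K)$ acts by affine maps.

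Fix a Frobenius element $\varphi$ at a prime of good reduction not dividing $N$. By (W), $\varphi-1$ is invertible on $V$, so $\varphi$ fixes a unique tower $o\in E$. Taking $o$ as the origin, we describe the action on $E$ by the representation
$$\rho(\sigma)=\begin{pmatrix}\sigma|_V&\sigma o-o\\0&1\end{pmatrix}$$
on $V\oplus\Q_N$. For $M\in\End V$ and $v\in V$ we abbreviate $\left(\begin{smallmatrix}M&v\\0&0\end{smallmatrix}\right)$ to $(M,v)$. A \emph{tangent vector} is a matrix of the form
$$\lim_{k\to\infty}N^{-k}\bigl(\rho(\sigma_k)-1\bigr),$$
where $(\sigma_k)$ is any sequence in $\Gal(\bar K/K)$ for which the limit exists. Let $\g$ be the set of tangent vectors. Let $L$ be the finite extension of $K$ generated by $o_2$ and $H[N^2]$.

\begin{lem}\label{module}
The set $\g$ is a $\Q_N$-module, stable under conjugation by the image of $\rho$. For every $\sigma\in\Gal(\bar K/L)$ it contains $\log\rho(\sigma)$.
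\end{lem}

\begin{proof}
Let $Y,Y'\in\g$ come from $(\sigma_k)$ and $(\tau_k)$. Write $a\in\Z_N$ as a limit of positive integers $a_k$. By the binomial formula,
$$\rho(\sigma_k^{a_k}\tau_k)-1=a_k\bigl(\rho(\sigma_k)-1\bigr)+\bigl(\rho(\tau_k)-1\bigr)+O(N^{2k}),$$
so $aY+Y'\in\g$. The shifted sequence $(\sigma_{k-1})$ gives $Y/N$, and conjugating the sequence conjugates $Y$.

If $\sigma$ fixes $L$, then $\rho(\sigma)\equiv1\pmod{N^2}$ on $\Lambda\oplus\Z_N$. So the series $Y=\log\rho(\sigma)$ converges and $\rho(\sigma)=\exp Y$. Then $\rho(\sigma^{N^k})=\exp(N^kY)=1+N^kY+O(N^{2k})$, which shows that $Y\in\g$.
\end{proof}

Put $W=\{v\in V:(0,v)\in\g\}$. This is a Galois-stable $\Q_N$-submodule of $V$, because conjugation by $\rho(\sigma)$ sends $(0,v)$ to $(0,\sigma v)$.

\begin{lem}\label{split}
For every $\sigma\in\Gal(\bar K/L)$ we have $\sigma o-o\in W$.
\end{lem}

\begin{proof}
We first show that $(M,v)\in\g$ implies $v\in W$. As $\g$ is a $\Q_N$-module, it suffices to check this on its $\ell$-component $\g_\ell$ for each $\ell\mid N$. Recall that if an operator acts on the two summands of a direct sum with no common eigenvalue, then every invariant subspace is the sum of its intersections with them.

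By (W) this applies to $\varphi$ on $V_\ell A\oplus V_\ell T$. So $V_\ell H=V'\oplus V''$, where $V'=V_\ell H\cap V_\ell A$ and $V''=V_\ell H\cap V_\ell T$. Both are Galois-stable, hence
$$\g_\ell\subseteq(\End V'\oplus\End V'')\oplus V_\ell H.$$
Conjugation by $\rho(\varphi)$ preserves $\g_\ell$ and sends $(M,v)$ to $(\varphi M\varphi^{-1},\varphi v)$. By (W), its eigenvalues have absolute value $1$ on $\End V'\oplus\End V''$, and absolute value $\sqrt q$ or $q$ on $V_\ell H$. So $\g_\ell$ splits accordingly, which proves the claim.

Now write $\log\rho(\sigma)=(M,v)$. This lies in $\g$, so $v\in W$. Moreover $M=\log(\sigma|_V)$ preserves $W$, which is closed and Galois-stable. Exponentiating gives $\sigma o-o=\sum_{j\geq0}M^jv/(j+1)!\in W$.
\end{proof}

\begin{lem}\label{full}
We have $W=V$.
\end{lem}

\begin{proof}
By (F) there is $f\in\End_KG\otimes\Z_N$ whose kernel on $\prod_{\ell\mid N}V_\ell G$ is $W$. We must show that $f$ kills $V$. Consider the evaluation map
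$$e:\End_KG\longrightarrow G(L),\qquad g\longmapsto g(o_0).$$
For each $k$ choose $f_k\in\End_KG$ with $f_k\equiv f\pmod{N^k}$. If $\sigma$ fixes $L$, the tower $\sigma o-o$ lies in $\Lambda$, and $f$ kills it by Lemma~\ref{split}. On the $k$-th term this says that $f_k(\sigma o_k-o_k)=0$. Therefore $f_k(o_k)\in G(L)$, and
$$e(f_k)=N^kf_k(o_k)\in N^kG(L).$$
It follows that $(e\otimes1)(f)$ is divisible by every power of $N$ in $G(L)\otimes\Z_N$, so it is zero by (MW). Since $\Z_N$ is flat over $\Z$, we get $f\in(\ker e)\otimes\Z_N$.

It remains to see that every $g\in\ker e$ kills $V$. As $o_0-n_RR$ is a torsion point, $ag$ kills $R$ for some integer $a>0$. Then $ag$ vanishes on $G_R$, hence on $H$ and on $V$. Since $a$ is invertible in $\Q_N$, also $g$ vanishes on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
The towers with $x_0=P-X$ form a coset of $\Lambda$, so they form a non-empty open subset $U$ of $E$. Choose $y\in V$ with $o+y\in U$.

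Take $r>0$ such that $\varphi^r$ fixes $L$. Since $\varphi$ fixes $o$, the tangent vector $\log\rho(\varphi^r)$ has the form $(M,0)$. Here $M$ is invertible, because $\exp M=\varphi^r|_V$ fixes no non-zero vector by (W). By Lemma~\ref{full} we may add $(0,-My)$, so $(M,-My)\in\g$. This means that there are $\sigma_k\in\Gal(\bar K/K)$ with
$$N^{-k}(\sigma_k|_V-1)\longrightarrow M\qquad\text{and}\qquad N^{-k}(\sigma_ko-o)\longrightarrow-My.$$
For large $k$ the map $\sigma_k|_V-1$ is therefore invertible, and $\sigma_k$ fixes the tower
$$o-(\sigma_k|_V-1)^{-1}(\sigma_ko-o).$$
These towers converge to $o+y$, so they eventually lie in $U$. Take $\sigma=\sigma_k$ with $k$ that large. It fixes a tower in $U$, which gives (ii). Its fixed points in $H[N^\infty]=V/\Lambda$ form the finite group $(\sigma|_V-1)^{-1}\Lambda/\Lambda$, which gives (i).
\end{proof}

\section{The proof of the Main Theorem and a corollary}\label{conclusion}

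\begin{prop}\label{chebotarev}
Let $N>1$ be square-free and let $X\in H[N^\infty]$. There are a finite extension $K'/K$ with $X\in H(K')$ and a set of primes $\p$ of $K$ of positive Dirichlet density, each lying below a prime $\q$ of $K'$ for which $\ord(P-X\bmod\q)$ is coprime to $N$.
\end{prop}

\begin{proof}
Take $\sigma$ as in Theorem~\ref{key}. By (i), some $N^k$ kills all the fixed points of $\sigma$ in $H[N^\infty]$. Let $x_k$ be as in (ii), and let $K'/K$ be a finite Galois extension over which $x_k$ and the points of $H[N^{k+1}]$ are defined. By Chebotarev's theorem, the primes $\p$ lying below an unramified prime $\q$ of $K'$ with Frobenius $\sigma|_{K'}$ have positive Dirichlet density. We discard finitely many of them, so that $x_k$ can be reduced and $H[N^{k+1}]$ reduces bijectively.

Let $B$ be the finite group of points of $H$ over the residue field of $\p$. Every element of $B[N^{k+1}]$ is the reduction of a point of $H[N^{k+1}]$ fixed by $\sigma$. Hence $B[N^{k+1}]=B[N^k]$, so the group $N^kB$ has order coprime to $N$. Since $\sigma$ fixes $x_k$, we have $(x_k\bmod\q)\in B$, and thus $(P-X\bmod\q)\in N^kB$.
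\end{proof}

\begin{proof}[Proof of the Main Theorem]
For (b), enlarge $S$ so that it is non-empty and contains the prime divisors of $m$. Let $N$ be the product of its elements, and apply Proposition~\ref{chebotarev} to a point $X\in H(\bar K)$ of order $m/n_R$. For almost all of the resulting primes, $(P\bmod\q)$ is the sum of $(X\bmod\q)$, which has order $m/n_R$, and a point of order $u$ coprime to $N$. So $\ord(P\bmod\p)=um/n_R$, and Lemma~\ref{order} gives $\ord(R\bmod\p)=um$. This proves (b).

For (a), Lemma~\ref{order} shows that $n_R$ divides almost all the orders. Let $d$ be any positive integer with this property. Applying (b) with $m=n_R$ and with $S$ the set of prime divisors of $d$, we find that $d$ divides $n_R$.
\end{proof}

The same argument recovers the version for several points given in \cite[\S4]{Perucca}.

\begin{cor}
Let $G=G_1\times\dots\times G_n$, where each $G_i$ is a non-zero product of an abelian variety and a torus over $K$, and let $R=(R_1,\dots,R_n)\in G(K)$ satisfy $G_R=G$. Given positive integers $m_1,\dots,m_n$ and a finite set $S$ of prime numbers, there is a set of primes $\p$ of positive Dirichlet density on which $v_\ell(\ord(R_i\bmod\p))=v_\ell(m_i)$ for all $i$ and all $\ell\in S$.
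\end{cor}

\begin{proof}
Here $H=G$ and $P=R$. Let $N>1$ be square-free and divisible by the elements of $S$ and by the prime divisors of the $m_i$. Apply Proposition~\ref{chebotarev} to $X=(X_1,\dots,X_n)$, with $X_i\in G_i(\bar K)$ of order $m_i$, and argue as above in each coordinate.
\end{proof}

\end{document}
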